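\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The undecidability of link homotopy]{Burnside obstructions and the undecidability\\ of link homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milnor introduced link homotopy in 1954, for links in any orientable
3--manifold. Habegger and Lin found an algorithm which decides it in $S^3$.
We show that no such algorithm exists in a connected sum of sufficiently many
copies of $S^1\times S^2$, even if all components but one are fixed in advance.
The obstruction lies in a Burnside quotient of Milnor's link group, so the
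problem stays undecidable when $2n$--moves, $n\geq 3$, are also allowed.
\end{abstract}

\keywords{Link, link homotopy, 3--manifold, $2n$--move, Burnside group, Milnor
group, lower central series, word problem, undecidability}
\subjclass[2020]{Primary 57K10; Secondary 57K30, 20F10, 03D35}

\maketitle

Two links in a 3--manifold are \emph{link homotopic} if they are related by
isotopies and by crossing changes in which both strands belong to the same
component. Milnor defined this relation in an arbitrary orientable 3--manifold
and began the classification of links under it \cite{Mi}. In algorithmic form,
the classification problem is the following.

\begin{problem}\label{prob}
Given a compact orientable 3--manifold $M$, find an algorithm which decides
whether two links in $M$ are link homotopic.
\end{problem}

For $M=S^3$ the classification was obtained by Milnor for up to three
components, by Levine for four \cite{Le}, and in general, with an algorithm, by
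Habegger and Lin \cite{HL}. For knots in other manifolds Problem \ref{prob} is
the conjugacy problem in $\pi_1(M)$, which was solved by Pr\'eaux \cite{Pr}.
For links in other manifolds there are equivariant linking numbers and higher
order invariants, see for example \cite{Sch,Ste}, but to our knowledge Problem
\ref{prob} has remained open.

The basic decision problems of three-dimensional topology have positive
solutions. In particular the homeomorphism problem is solvable \cite{Ku},
whereas Markov showed that it is unsolvable in dimension four \cite{Ma}.

\begin{remark}\label{rem}
The algorithm in $S^3$ rests on the fact that Milnor's link group is finitely
generated and nilpotent. In a general manifold $M$ the meridians still generate
a nilpotent normal subgroup $N$ of the link group, with quotient $\pi_1(M)$, but
$N$ need not be finitely generated. The class of an additional knot in
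$N/[N,N]$ records its equivariant linking numbers with the link. These vanish
for all the knots $K_w$ considered here, so a non-abelian invariant is needed.
\end{remark}

We prove below that Problem \ref{prob} has no solution once $M$ has
sufficiently many summands $S^1\times S^2$.

Our argument resembles the one by which D{\c a}bkowski and Przytycki disproved the
Montesinos--Nakanishi 3--move conjecture \cite{DP}, and we adapt their Burnside
quotient to handle $2n$--moves. In both arguments one divides a fundamental
group by a law which makes the local move invisible, and then finds an
obstruction in the last term of a lower central series by linear algebra. In
\cite{DP} that term is a finite vector space. Here it is large enough to hold
the word problem of a finitely presented group.

Links are tame, ordered and oriented, and an algorithm receives them as
subcomplexes of a subdivision of a fixed triangulation. A \emph{$2n$--move}
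inserts $2n$ half-twists into two parallel strands, of any components and with
any orientations. We call two links \emph{$n$--homotopic} if they are related by
link homotopy, $2n$--moves and their inverses. Thus $0$--homotopy is link
homotopy. For string links in a ball this relation was classified by Miyazawa,
Wada and Yasuhara \cite{MWY}. We write $[u,v]=uvu^{-1}v^{-1}$.

\begin{definition}\label{def}
Let $L$ be a link in an orientable 3--manifold $M$. Let $N_i$ be the normal
closure in $\pi_1(M-L)$ of a meridian of the $i$th component, and let
$N=\prod_i N_i$. For $n\geq 0$ put
$$G_L(n)=\pi_1(M-L)\Big/N^n\prod_i[N_i,N_i],$$
where $N^n$ is generated by the $n$th powers of the elements of $N$.
\end{definition}

The group $G_L(0)$ is Milnor's link group, and $G_L(n)$ is obtained from it by
imposing the Burnside law of exponent $n$ on $N$. We use the same letter $N$ for
the image of $N$ in these groups. By $O$ we denote an unknot in a ball disjoint
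from $L$. The case $n=0$ of the next statement is due to Milnor \cite{Mi}.

\begin{proposition}\label{prop}
Let $K$ be a knot in $M-L$.
\begin{enumerate}
\item[(i)] If $L\cup K$ is $n$--homotopic to $L\cup O$, then $K$ is trivial in
$G_L(n)$.
\item[(ii)] If $K$ is trivial in $G_L(0)$, then $L\cup K$ is link homotopic to
$L\cup O$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We check that each move on $L\cup K$ preserves the property that $K$ is
trivial in $G_L(n)$. This is clear for isotopies. A move on two strands of $K$
changes $K$ by a homotopy in $M-L$. A $2n$--move on a strand of $K$ and a strand
of $L$ can be made without moving $L$, and it multiplies the class of $K$ by an
element of $N^n$.

There remains a move on two strands of $L$, in a ball disjoint from $K$. It
inserts $2e$ half-twists, where either $e=\pm n$, or $e=\pm1$ and the strands
belong to one component. Let $U$ be the complement of $L$ and of the interior of
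the ball. Let $u,v$ and $u',v'$ be the standard loops around the two lower and
the two upper endpoints of the strands. The group $\pi_1(M-L)$ is the quotient
of $\pi_1(U)$ by the relations $u'=u$, $v'=v$ before the move, and by
$$u'=(uv)^e\,u\,(uv)^{-e},\qquad v'=(uv)^e\,v\,(uv)^{-e}$$
after it. The move does not change which arcs of $L$ outside the ball belong to
which component. So the relations of Definition \ref{def} can be imposed on
$\pi_1(U)$ first, in the same way on both sides. They make $(uv)^e$ trivial in
the first case, and make $u$ and $v$ commute in the second. Hence the groups
before and after the move are the same quotient of $\pi_1(U)$, and $K$ lies in
$U$.

(ii) The class of $K$ in $\pi_1(M-L)$ is a product of commutators $[u,v]$, where
$u$ and $v$ are conjugates of a meridian of one component or of its inverse.
After a homotopy of $K$ in $M-L$ we may therefore assume that $L\cup K$ is
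obtained from $L\cup O$ by inserting the Borromean pure braid $[A_{13},A_{23}]$
in several disjoint balls. In each ball, strands 1 and 2 belong to one component
of $L$ and strand 3 belongs to $O$. Since $A_{12}A_{13}A_{23}$ is central in the
pure braid group, $[A_{13},A_{23}]$ lies in the normal closure of $A_{12}$. So
each insertion is undone by crossing changes between strands 1 and 2.
\end{proof}

We now describe the links. Let $F$ be a free group of finite rank $r$ and let
$A$ be a finite subset of $F$. Let $\sim$ be the equivalence relation on
$F\times F$ generated by
\begin{equation}\label{flip}
(g,ha)\sim(h,ga),\qquad g,h\in F,\quad a\in A.
\end{equation}
Take any compact connected orientable 3--manifold $M_0$, and let $B$ be its
connected sum with $r$ copies of $S^1\times S^2$. Then
$\pi_1(B)=\pi_1(M_0)*F$. Let $L$ be a trivial link, lying in a ball of $B$, with
components $L_x$, $L_y$ and $L_a$ for $a\in A$. Its group is the free product of
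$\pi_1(B)$ with the free group on meridians $x$, $y$ and $m_a$.

For each $a\in A$ join three small meridian discs, of $L_x$, $L_y$ and $L_a$, by
thin bands to form a disc $D_a$. Choose the bands so that the discs $D_a$ are
disjoint and
\begin{equation}\label{disc}
\partial D_a\ \text{ represents }\ x\cdot aya^{-1}\cdot m_a\ \text{ in }\ \pi_1(B-L).
\end{equation}
The three components cross $D_a$ once each, in the same direction. Let $M$ be
the result of surgery on all the curves $\partial D_a$, with the framings given
by the discs. Then $M$ is the connected sum of $M_0$ with $r+|A|$ copies of
$S^1\times S^2$. From now on we regard $L$ as a link in $M$.

Let $B^\circ$ be the complement in $B$ of thin open neighborhoods of the discs
$D_a$. It is a submanifold of both $B$ and $M$. We represent $x$, $y$ and the
basis of $F$ by fixed loops in $B^\circ-L$, and put
$$E(g,h)=[\,gxg^{-1},\,hyh^{-1}\,]\in\pi_1(M-L),\qquad g,h\in F.$$

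\begin{lemma}\label{rel}
If $(g,h)\sim(g',h')$, then $E(g,h)=E(g',h')$ in $G_L(0)$.
\end{lemma}

\begin{proof}
Let $X$, $Y$ and $W_a$ be the normal closures in $G_L(0)$ of the meridians of
$L_x$, $L_y$ and $L_a$. Each of them is abelian. The disc $D_a$, capped off by a
meridian disc of the surgery torus, is a sphere $S_a\subset M$ which meets $L$
in three points, one on each of $L_x$, $L_y$ and $L_a$. Hence $W_a\subset XY$,
and so $N=XY$. The subgroup $Z=X\cap Y$ commutes with $X$ and with $Y$, and it
contains $[X,Y]$. Thus $Z$ is central in $N$ and
$$N/Z=X/Z\oplus Y/Z.$$
We write $N/Z$ and $Z$ additively. The commutator is an alternating bilinear map
$N/Z\times N/Z\to Z$. It vanishes on any two elements of $X/Z$, on any two of
$Y/Z$, and on any two in the image of $W_a$.

Let $\widetilde L$ be the preimage of $L$ in the universal cover $\widetilde M$.
The group $N$ is a quotient of $\pi_1(\widetilde M-\widetilde L)$. So each
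component of $\widetilde L$ has a well defined meridian class in $N/Z$. A lift
of $S_a$ is crossed by one lift of each of $L_x$, $L_y$ and $L_a$, and their
classes $\xi\in X/Z$, $\eta\in Y/Z$ and $\mu$ satisfy
\begin{equation}\label{sphere}
\xi+\eta+\mu=0.
\end{equation}
Since the sum $X/Z\oplus Y/Z$ is direct, $\mu$ determines both $\xi$ and $\eta$.

Consider the lift of $B^\circ$ to $\widetilde M$ which contains the base point.
It is the universal cover $\widetilde B$ of $B$ with neighborhoods of the lifts
of the discs removed. In $\widetilde B$ the components of $L$ lift to circles.
By \eqref{disc}, the lifts can be labeled so that, for $g\in F$, the disc $gD_a$
meets exactly the three circles $gL_x$, $gaL_y$ and $gL_a$. The two faces of the
removed neighborhood of $gD_a$ extend to two spheres in $\widetilde M$, each a
lift of a parallel copy of $S_a$. The circle $gL_a$ meets no other disc, so what
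remains of it is a single arc from one face to the other. Hence the two spheres
have the same $\mu$, and therefore the same $\xi$ and the same $\eta$.

It follows that all the arcs into which the discs cut the circle $gL_x$ have one
and the same class $\xi_g\in N/Z$. This is the class of $gxg^{-1}$. In the same
way all the arcs of $hL_y$ have the class $\eta_h$ of $hyh^{-1}$. Thus
$E(g,h)=[\xi_g,\eta_h]$. By \eqref{sphere}, $\xi_g+\eta_{ga}$ lies in the image
of $W_a$ for every $g\in F$. So for all $g,h\in F$,
$$0=[\,\xi_g+\eta_{ga},\ \xi_h+\eta_{ha}\,]=E(g,ha)-E(h,ga),$$
which is the relation \eqref{flip}.
\end{proof}

\begin{theorem}\label{main}
There is an integer $k$ with the following property. Let $M$ be the connected
sum of any compact connected orientable 3--manifold with $k$ copies of
$S^1\times S^2$. Then $M$ contains a link $L$ such that no algorithm decides,
given a knot $K$ in $M-L$, whether $L\cup K$ is link homotopic to $L\cup O$. The
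same holds with $n$--homotopy in place of link homotopy, for each $n\geq3$.
\end{theorem}

\begin{proof}
Choose $F$ and $A$ so that the set of $w\in F$ with $(1,w)\sim(1,1)$ is not
recursive (Lemma \ref{word} below). Put $k=r+|A|$ and let $L\subset M$ be the
link constructed above. From a word $w\in F$ one can compute a knot $K_w$ in
$B^\circ-L$ which represents $E(1,w)E(1,1)^{-1}$. Let $n=0$ or $n\geq3$. It
suffices to prove that
\begin{equation}\label{iff}
L\cup K_w\ \text{ is $n$--homotopic to }\ L\cup O
\quad\Longleftrightarrow\quad(1,w)\sim(1,1).
\end{equation}
If $(1,w)\sim(1,1)$, then $K_w$ is trivial in $G_L(0)$ by Lemma \ref{rel}. By
Proposition \ref{prop}(ii) the two links are link homotopic, and so
$n$--homotopic.

For the converse we construct a quotient of $G_L(n)$ in which $N$ is nilpotent
of class two. Let $R=\Z/p\Z$, where $p=\gcd\bigl(n,\binom n2\bigr)$. Thus $p=n$
for odd $n$ and $p=n/2$ for even $n$, and $R\neq0$ for the values of $n$ that we
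consider. Let $V$ be the free $R$--module on the set of $\sim$--classes. Let
$$\beta\colon R[F]\times R[F]\to V$$
be the bilinear map which sends $(g,h)$ to its class. Make
$\mathcal H=R[F]\times R[F]\times V$ into a group by the rule
$$(u,v,c)(u',v',c')=\bigl(u+u',\ v+v',\ c+c'+\beta(u,v')\bigr).$$
In this group
\begin{equation}\label{comm}
\bigl[(u,v,c),(u',v',c')\bigr]=\bigl(0,\ 0,\ \beta(u,v')-\beta(u',v)\bigr),
\end{equation}
and $(u,v,c)^n=\bigl(nu,\,nv,\,nc+\binom n2\beta(u,v)\bigr)$ is the identity.
The diagonal left action of $F$ on $F\times F$ preserves $\sim$. So $F$ acts on
$V$, and it acts on $\mathcal H$ by automorphisms.

Define $\psi\colon\pi_1(B-L)\to\mathcal H\rtimes F$ to be trivial on
$\pi_1(M_0)$ and the identity on $F$, and put
$$\psi(x)=(1,0,0),\qquad\psi(y)=(0,1,0),\qquad
\psi(m_a)=\psi(x\cdot aya^{-1})^{-1},$$
where $1$ denotes the identity element of $F$ in $R[F]$. By \eqref{disc}, $\psi$
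kills every $\partial D_a$. Killing the meridians of the surgery curves maps
$\pi_1(M-L)$ onto the quotient of $\pi_1(B-L)$ by the classes $\partial D_a$.
Hence $\psi$ induces a homomorphism on $\pi_1(M-L)$, which takes the same values
on loops in $B^\circ-L$.

We check that this homomorphism factors through $G_L(n)$. It sends $N$ into
$\mathcal H$, so it kills $N^n$. The conjugates of $\psi(x)$ have the form
$(g,0,c)$, and those of $\psi(y)$ have the form $(0,g,c)$, with $g\in F$. By
\eqref{comm}, any two conjugates of $\psi(x)$ commute, and so do any two
conjugates of $\psi(y)$. The conjugates of $\psi(m_a)$ have the form
$(-g,-ga,c)$. The commutator of two of them has last coordinate
$\beta(g,ha)-\beta(h,ga)$, which is zero by \eqref{flip}.

Finally, \eqref{comm} gives
$$\psi(K_w)=\bigl(0,\ 0,\ \beta(1,w)-\beta(1,1)\bigr).$$
If $L\cup K_w$ is $n$--homotopic to $L\cup O$, this element is trivial by
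Proposition \ref{prop}(i). Distinct $\sim$--classes are distinct basis vectors
of $V$, so $(1,w)\sim(1,1)$. This proves \eqref{iff}.
\end{proof}

The remaining lemma is a variant of Mihailova's theorem that $F\times F$ has a
finitely generated subgroup with unsolvable membership problem \cite{Mih}. Her
theorem was brought into surface topology by Stillwell \cite{Sti}. We need the
variant because the relations \eqref{flip} interchange the two coordinates. For
the Novikov--Boone theorem, Mihailova's subgroup, HNN extensions and Britton's
lemma we refer to \cite[Chapter IV]{LS}.

\begin{lemma}\label{word}
There are a free group $F$ of finite rank and a finite set $A\subset F$ for
which the set $\{w\in F\mid(1,w)\sim(1,1)\}$ is not recursive.
\end{lemma}

\begin{proof}
Let $u\mapsto\bar u$ be the anti-automorphism of $F$ which fixes each element of
the basis, so that $\bar u$ is the word $u$ read backwards. Suppose that $A$
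contains $1$ and the basis of $F$, and put
$$Q=F\big/\langle\!\langle\,a^{-1}\bar a\ :\ a\in A\,\rangle\!\rangle.$$
Reversal induces an anti-automorphism of $Q$ which fixes the image of $A$. We
first show that
\begin{equation}\label{Q}
(1,w)\sim(1,1)\quad\Longleftrightarrow\quad w=1\text{ in }Q.
\end{equation}

Assign to a pair $(g,h)$ the element $h\bar g$ of $Q$. The two sides of
\eqref{flip} are assigned $ha\bar g$ and $ga\bar h$, and each of these is the
reverse of the other in $Q$. So $h\bar g$, taken up to reversal, is an invariant
of $\sim$. This gives the implication from left to right.

For the other implication, \eqref{flip} with $a=1$ gives $(g,h)\sim(h,g)$.
Therefore
$$(ga,h)\sim(h,ga)\sim(g,ha)\qquad\text{for all }a\in A.$$
Replacing $g$ and $h$ by $ga^{-1}$ and $ha^{-1}$ gives the same relation for
$a^{-1}$. Since $A$ contains the basis, induction on the length of $u$ gives
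$(gu,h)\sim(g,h\bar u)$ for all $u\in F$. Hence, for $a\in A$ and $h,v\in F$,
$$(1,hav)\sim(\bar v,ha)\sim(\bar va,h)\sim(\bar v,h\bar a)\sim(1,h\bar av).$$
So the class of $(1,w)$ depends only on the image of $w$ in $Q$, and \eqref{Q}
follows.

It remains to choose $F$ and $A$ so that $Q$ has unsolvable word problem. Let
$P$ be a finitely presented group with unsolvable word problem, and let $\Phi$
be the free group on its generators. The pairs in $\Phi\times\Phi$ whose two
coordinates agree in $P$ form Mihailova's subgroup $\Delta$. It is generated by
the pairs $(f,f)$ with $f$ a generator and the pairs $(\rho,1)$ with $\rho$ a
relator. Let $H$ be the HNN extension of $\Phi\times\Phi$ whose stable letter
$z$ commutes with $\Delta$. By Britton's lemma, $z$ commutes with $(f,1)$ if and
only if $f=1$ in $P$. Thus $H$ has unsolvable word problem. It has a finite
presentation in which every relator is a commutator:
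$$H=\langle\,b_1,\dots,b_l\mid[u_j,v_j]=1,\ j=1,\dots,q\,\rangle.$$

Let $F$ be free on $c_1,\dots,c_l$, $d_1,\dots,d_l$, $s_1,\dots,s_q$. We regard
words in the $b_i$ as elements of $F$ by substituting $c_id_i$ for $b_i$. Let
$A$ consist of $1$, the basis of $F$, and the elements
$$s_ju_j,\qquad s_jv_j,\qquad s_ju_jv_j\qquad(j=1,\dots,q).$$
In $Q$ we have $s_ju_j=\bar u_js_j$, $s_jv_j=\bar v_js_j$ and
$$s_ju_jv_j=\bar v_j\bar u_js_j=s_jv_ju_j.$$
So $u_j$ and $v_j$ commute in $Q$, and the substitution defines a homomorphism
$H\to Q$.

To see that it is injective, let $H'$ be a group with an anti-isomorphism
$H\to H'$, written $h\mapsto h'$. On an abelian subgroup of $H$ this map
restricts to an isomorphism. Hence we can form the HNN extension $H^*$ of $H*H'$
with stable letters $d_i$ and $s_j$ and relations
$$d_i\,b_i\,d_i^{-1}=b_i',\qquad
s_j\,h\,s_j^{-1}=h'\quad\text{for }h\in\langle u_j,v_j\rangle.$$
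Map $F$ to $H^*$ by $c_i\mapsto b_id_i^{-1}$, $d_i\mapsto d_i$ and
$s_j\mapsto s_j$. Then $c_id_i\mapsto b_i$, and its reverse $d_ic_i$ maps to
$b_i'$. So if a word $u$ in the $b_i$ represents $h\in H$, then $u\mapsto h$ and
$\bar u\mapsto h'$. The relations $s_ju=\bar us_j$ for $u=u_j$, $v_j$, $u_jv_j$
therefore hold in $H^*$, and the map factors through $Q$. The composition
$H\to Q\to H^*$ is the natural inclusion of $H$, which is injective. Thus $H$
embeds in $Q$, and $Q$ has unsolvable word problem.
\end{proof}

The proof of Theorem \ref{main} shows that $K_w$ is trivial in $G_L(n)$ exactly
when $w=1$ in $Q$. So Milnor's group $G_L(0)$ has unsolvable word problem, and
so does $G_L(n)$ for $n\geq3$. In particular none of these groups is residually
finite. Indeed, one can list both the trivial words and the finite quotients of
each of them, and residual finiteness would then solve the word problem.

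The theorem also rules out a classification by computable invariants. Take any
effectively enumerated sequence of computable link homotopy invariants of links
in $M$. If it distinguished $L\cup K_w$ from $L\cup O$ whenever they are not
link homotopic, we could list the words which are nontrivial in $Q$. Since the
trivial words can also be listed, this is impossible. Hence the sequence takes
the same values on two links which are not link homotopic.

Our argument makes essential use of the spheres $S_a$. They turn Milnor's law
for the component $L_a$ into a relation between the meridians of two other
components, valid for all pairs $(g,h)$ at once. We have not tried to make $k$
small, and we do not settle Problem \ref{prob} for irreducible manifolds with
infinite fundamental group. The solid torus and the closed hyperbolic manifolds
are the natural cases to consider next.

\end{document}
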